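\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}
\newcommand{\hs}{\hat\sigma}
\newcommand{\hmu}{\hat\mu}

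\title{Approximate conjugacy without rigidity \\
on the product of the Cantor set and the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider arbitrary minimal homeomorphisms of the product of the
Cantor set and the circle. If two crossed products admit, in both
directions, isomorphisms with fixed inverse $KL$-classes which
approximately preserve the function algebras, then such isomorphisms
can be chosen to come from approximate conjugacies. We determine which
maps between the simplices of invariant measures arise in this way.
Besides $K$-theory there is exactly one obstruction, the cyclic pattern
in which the ergodic measures meet a fiber, and the crossed product
does not remember it. We also classify all these systems up to
approximate $K$-conjugacy, and extend the equivalence of rigidity and
real rank zero to free minimal actions of countable amenable groups.
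\end{abstract}

\section{Introduction}

Tomiyama \cite{To} showed that two minimal homeomorphisms are flip
conjugate exactly when an isomorphism of their crossed products carries
one function algebra onto the other. On the Cantor set $X$, Giordano,
Putnam and Skau \cite{GPS} found the dynamical meaning of an arbitrary
isomorphism, and Lin and Matui \cite{LM1} recast it as approximate
$K$-conjugacy. In \cite{LM2} Lin and Matui turned to $X\times\T$. They
proved that real rank zero of the crossed product is equivalent to
rigidity, which means that every invariant measure is determined by its
marginal on $X$. For rotation cocycles they described approximate
$K$-conjugacy by $K$-theory. For rigid rotation cocycles they also
obtained an approximate form of Tomiyama's theorem
\cite[Theorem 7.9]{LM2}.

Isometric cocycles were treated in \cite{LM3}, and certain rigid skew
products with other fibers by Wei \cite{W}. The strongest result known
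to us is the recent theorem of Lin, Liu and Wei \cite{LLW}. It allows
arbitrary cocycles, and says that for rigid systems a $K$-theoretic
condition is equivalent to the existence of approximate conjugacies
which are implemented by isomorphisms of the crossed products. The
non-rigid case is left there for a sequel.

Here we assume nothing except minimality. Theorem \ref{main} is the
approximate form of Tomiyama's theorem for all minimal homeomorphisms of
$X\times\T$. Without rigidity, $K$-theory no longer determines the
action of an isomorphism on traces, and the conjugating maps must be
made to move all invariant measures in a prescribed way. This is not
always possible. Distinct ergodic measures with the same marginal meet a
typical fiber in finite sets, and so they spell a cyclic word.
Theorem \ref{invariant} says that an affine homeomorphism between the
simplices of invariant measures is realized if and only if it is
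compatible with $K$-theory and preserves these words. Rigid systems have
no words, and for them we recover the equivalence of \cite{LLW}. In
general the new condition cannot be dropped. We construct infinitely
many systems which have isomorphic crossed products and satisfy the
$K$-theoretic condition of \cite{LLW}, but no two of which are
equivalent in the sense of that paper.

The other two results of \cite{LM2} quoted above are also extended.
Theorem \ref{Kconj} classifies all minimal homeomorphisms of $X\times\T$
up to approximate $K$-conjugacy in its original sense.
Theorem \ref{rr0} shows that rigidity and real rank zero are equivalent
for free minimal actions of any countably infinite amenable group. Our
contribution there is the necessity of rigidity; sufficiency follows
quickly from recent work of Glasner and Liu \cite{GL}.

One limitation should be stated. If there are infinitely many ergodic
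measures and the maps on traces may vary along the sequence of
isomorphisms, Theorem \ref{main} still applies, but we do not give a
complete invariant for non-rigid systems.

Section 2 contains the definitions and the construction of maps between
the Cantor bases. Real rank is discussed in Section 3. In Section 4 we
introduce the cyclic words and move invariant measures by fiberwise
homeomorphisms. In Section 5 these homeomorphisms are corrected to
approximate conjugacies. The main theorems are proved in Section 6, and
Section 7 gives the examples.

\section{Preliminaries}

Let $X$ and $Y$ be Cantor sets, let $\T=\R/\Z$, and put
$z(x,t)=e^{2\pi\ii t}$. Products carry the maximum metric. A
homeomorphism $\chi:X\times\T\to Y\times\T$ respects connected
components, so $\chi(x,t)=(\sigma(x),\omega_x(t))$ with
$\omega\in C(X,\Homeo(\T))$. We write $\chi=\sigma\times\omega$.

We fix minimal homeomorphisms $T=\alpha\times\phi$ of $X\times\T$ and
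$S=\beta\times\psi$ of $Y\times\T$, with crossed products $A$ and $B$.
Implementing unitaries are denoted by $u$. Let $M_T$ be the simplex of
invariant probability measures. For $\nu\in M_T$ we write $\tau_\nu$
for the associated trace and $(\nu_x)$ for the disintegration of $\nu$
over its marginal on $X$. An isomorphism $\Phi:B\to A$ induces an affine
homeomorphism $\lambda:M_T\to M_S$ by
$\tau_{\lambda\nu}=\tau_\nu\circ\Phi$.

Put $\hat X=X\times\{\pm1\}$ and $\gamma(x,e)=(x,-e)$, and similarly for
$Y$. We think of $e$ as a direction on the fiber over $x$. We say that
$\chi=\sigma\times\omega$ \emph{covers} the map
\[ \hat\chi:\hat X\to\hat Y,\qquad
\hat\chi(x,e)=(\sigma(x),e\deg\omega_x). \]
Let $\ha$ and $\hb$ be the maps covered by $T$ and $S$. Either $\ha$ is
minimal, or $T$ is \emph{orientation preserving}: after reflecting the
fibers over a clopen set, every $\phi_x$ has degree one. In the second
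case we use such coordinates, and $\ha$ consists of two copies of
$\alpha$. The fiber maps of
$\widetilde T(x,e,t)=(\ha(x,e),\phi_x(t))$ preserve orientation in the
coordinate $et$. The map $\widetilde T$ is minimal in the first case
\cite[Lemma 8.3]{LM2} and has two minimal components in the second.

Let $K^0(\alpha)$ and $K^0(\ha)$ be the ordered groups of integer valued
continuous functions modulo coboundaries. They are torsion free, their
state spaces are $M_\alpha$ and $M_{\ha}$, and
$K^0(\alpha)\subset K^0(\ha)$. By \cite[Section 2]{LM2}, $K_0(A)$ is
$K^0(\alpha)\oplus\Z$ if $T$ is orientation preserving and
$K^0(\alpha)$ otherwise, and
\begin{equation}\label{K1}
K_1(A)=\Z[u]\oplus\bigl(K^0(\ha)/K^0(\alpha)\bigr).
\end{equation}
Here $[g]+K^0(\alpha)$ corresponds to $[z^f]$ with
$f(x)=g(x,1)-g(x,-1)$. Thus the maps $K_*(C(Y\times\T))\to K_*(A)$
induced by $\chi$ are both given by composition with $\hat\chi$.

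\begin{df}
A \emph{$K$-datum} is a pair of unital order isomorphisms
$\kappa:K_0(B)\to K_0(A)$ and $\rho:K^0(\hb)\to K^0(\ha)$ such that
$\rho$ commutes with $\gamma$, and $\kappa$ and $\rho$ restrict to the
same isomorphism of $K^0(\beta)$ onto $K^0(\alpha)$. We write
$\rho^*:M_{\ha}\to M_{\hb}$ for the dual of $\rho$.
\end{df}

The group $K^0(\ha)$ is simple exactly when $\ha$ is minimal. Hence, if
a $K$-datum exists, either both systems are orientation preserving or
neither is. In the first case $\rho$ consists of two copies of
$\kappa|K^0(\beta)$, possibly interchanged, so we have the condition of
\cite[Theorem 7.8]{LM2} together with a sign. In the second case $\rho$
determines $\kappa$.

We call homeomorphisms $\chi_n:X\times\T\to Y\times\T$ an
\emph{approximate conjugacy} if $\chi_nT\chi_n^{-1}\to S$ uniformly.
Then $f\mapsto(f\circ\chi_n)_n$ and $u\mapsto u$ define a homomorphism
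$B\to\ell^\infty(A)/c_0(A)$. The sequence \emph{induces} a map
$\kappa_*:K_*(B)\to K_*(A)$ if the image of each $b\in K_*(B)$ lifts to
an element of $K_*(\ell^\infty(A))$ whose coordinates are eventually
$\kappa_*(b)$. Two lifts differ in only finitely many coordinates.

\begin{df}\label{relations}
\begin{enumerate}
\item $T$ and $S$ are \emph{approximately $K$-conjugate} if there are
approximate conjugacies in both directions which induce mutually inverse
unital order isomorphisms of the $K$-groups.
\item They are \emph{$C^*$-strongly approximately conjugate} if there
are isomorphisms $\Phi_n:B\to A$ and $\Phi_n':A\to B$, whose
$KL$-classes are independent of $n$ and inverse to each other, and
homeomorphisms $\chi_n$ and $\chi'_n$, such that
\[ \|\Phi_n(f)-f\circ\chi_n\|\to0,\qquad
\|\Phi'_n(g)-g\circ\chi'_n\|\to0 \]
for all $f\in C(Y\times\T)$ and $g\in C(X\times\T)$.
\item They are \emph{strongly approximately $K$-conjugate} if (2) holds
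with approximate conjugacies $(\chi_n)$ and $(\chi'_n)$.
\end{enumerate}
\end{df}

Relation (1) is \cite[Definition 7.3]{LM2}, and (2) is the two-sided
form of \cite[Definition 7.4]{LM2}. We shall see that the one-sided form
is not symmetric. Relation (3) is what \cite{LLW} calls approximate
$K$-conjugacy. The hypothesis of the next lemma is the finite
coefficient $K$-condition of \cite{LLW}. Each of (1), (2) and (3)
implies it.

\begin{lem}\label{datum}
Let $\kappa_*=(\kappa_0,\kappa_1):K_*(B)\to K_*(A)$ be a unital order
isomorphism. Suppose that homeomorphisms $\chi_n$ satisfy
$[f\circ\chi_n]=\kappa_0[f]$ and $[z^f\circ\chi_n]=\kappa_1[z^f]$
eventually, for each $f\in C(Y,\Z)$, and that there is such a sequence
for $\kappa_*^{-1}$ too. Then there is a $K$-datum $(\kappa_0,\rho)$
such that $[g\circ\hat\chi_n]=\rho[g]$ eventually, for each
$g\in C(\hat Y,\Z)$.
\end{lem}
\begin{proof}
Define $\iota:K^0(\ha)\to K_0(A)\oplus K_1(A)$ by
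$\iota[g]=([g+g\gamma],[g]+K^0(\alpha))$, and likewise for $B$. If the
second coordinate vanishes, the first is $2[g]$, so $\iota$ is
injective. By hypothesis $\iota[g\circ\hat\chi_n]=\kappa_*\iota[g]$
eventually, and similarly in the other direction. Hence
$\rho=\iota^{-1}\kappa_*\iota$ is a group isomorphism given by the
stated formula, and $\rho^{-1}$ is given by a formula of the same kind.
The remaining properties follow from these formulas.
\end{proof}

We recall two facts about Cantor minimal systems (see \cite{GW,M}).
Clopen sets with the same $K^0$-class are carried onto each other by a
homeomorphism which is locally a power of the transformation. Every
class between $0$ and $[1_U]$ is the class of a clopen subset of $U$.
The second fact and a back and forth argument give the following. If
$\rho$ is an order isomorphism and $\rho[1_V]=[1_U]$, there is a
homeomorphism $\sigma:U\to V$ with $[g\circ\sigma]=\rho[g]$ for all
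$g\in C(V,\Z)$.

The next lemma is an equivariant form of the tower construction of
\cite{LM1,M}. Related normalizations are made in \cite{LM3,LLW}.

\begin{lem}\label{base}
For every $K$-datum $(\kappa,\rho)$ there are homeomorphisms
$\hs_n:\hat X\to\hat Y$ commuting with $\gamma$ such that
$\hs_n\ha\hs_n^{-1}\to\hb$ and $[g\circ\hs_n]=\rho[g]$ for all $n$ and
all $g\in C(\hat Y,\Z)$.
\end{lem}
\begin{proof}
In the orientation preserving case this is \cite[Theorem 5.4]{LM1}, as
used in the proof of \cite[Theorem 7.8]{LM2}. Suppose that $\ha$ and
$\hb$ are minimal.

Let $V\subset Y$ be nonempty and clopen. Split it into nonempty clopen
sets $V_w$ with constant first return times $h_w$ and with signs $s_w$
such that $\hb^{h_w}(V_w\times\{i\})\subset V\times\{is_w\}$. By
minimality some $s_{w_0}$ is $-1$. We shall find clopen sets
$U_{w,i}\subset\hat X$ such that the sets $\ha^l(U_{w,i})$,
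$0\le l<h_w$, partition $\hat X$ and
\begin{equation}\label{towers}
\gamma(U_{w,i})=U_{w,-i},\quad
[1_{U_{w,i}}]=\rho[1_{V_w\times\{i\}}],\quad
\ha^{h_w}(U_{w,i})\subset\bigcup_{w'}U_{w',is_w}.
\end{equation}
This suffices. Choose homeomorphisms $U_{w,1}\to V_w\times\{1\}$
inducing $\rho$, and extend them by $\gamma$ and along the towers. The
resulting map $\hs$ induces $\rho$, and $\hs\ha\hs^{-1}$ is within
$\operatorname{diam}V$ of $\hb$.

Choose functions $a_{w,1}$ representing $\rho[1_{V_w\times\{1\}}]$, and
put
\[ a_{w,-1}=a_{w,1}\gamma,\qquad b=\sum_{s_w=-1}a_{w,1},\qquad
b'=\sum_{s_w=-1}1_{V_w\times\{1\}}. \]
Let $k'$ be the indicator of the points whose first visit to
$V\times\{\pm1\}$, at a time $\ge0$, lies in $V\times\{1\}$. Then
$b'-b'\gamma=k'-k'\hb$ and $k'+k'\gamma=1$. Hence
$b-b\gamma=k-k\ha$ for some $k\in C(\hat X,\Z)$, unique up to a
constant. The function $k+k\gamma$ is invariant, so it is constant.

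This constant is even if and only if $[b]\in K^0(\alpha)$. Indeed, it is
even exactly when $k$ can be chosen of the form $l-l\gamma$, and this
says that $b-(l-l\ha)$ is $\gamma$-invariant. The same criterion gives
$[b']\notin K^0(\beta)$. Therefore $k+k\gamma$ is odd. Fix $x_0\in X$.
Adding $l-l\ha$ to $a_{w_0,1}$ adds $l-l\gamma$ to $k$, so we may assume
that $k(x_0,1)-k(x_0,-1)=1$.

Let $O$ be a small clopen neighborhood of $x_0$. Split it into clopen
sets $O_v$ with return times $h_v$ and signs $s_v$, so that
$m_{w,i}(v)=\sum_{l<h_v}a_{w,i}(\ha^l(x,1))$ is constant for $x\in O_v$.
If $O$ is small enough, then
\[ m_{w,i}(v)>0,\quad \sum_{w,i}h_wm_{w,i}(v)=h_v,\quad
\sum_{s_w=-1}\bigl(m_{w,1}(v)-m_{w,-1}(v)\bigr)=\frac{1-s_v}{2}. \]
The first holds because $a_{w,i}$ has positive integral for every
invariant measure. The second holds because $\sum h_wa_{w,i}-1$ is the
pullback of a coboundary on $X$. The left side of the third is
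$k(x_0,1)-k(x_0,s_v)$.

Form the directed graph with vertices $\pm1$ and with $m_{w,i}(v)$ edges
labeled $(w,i)$ from $i$ to $is_w$. It has an Eulerian path from $1$ to
$s_v$. Cut the tower over $O_v\times\{1\}$ into consecutive segments
according to this path, an edge $(w,i)$ taking $h_w$ levels. Put the
bottom level of that segment into $U_{w,i}$, and its image under
$\gamma$ into $U_{w,-i}$. The functions $1_{U_{w,i}}$ and $a_{w,i}$ have
the same sum along every tower, so they have the same class. The other
conditions in \eqref{towers} hold by construction.
\end{proof}

\section{Real rank}

In this section a countable amenable group $\Gamma$ acts on
$X\times\T$, and hence on $X$. The action is \emph{rigid} if distinct
invariant probability measures have distinct marginals on $X$. By
amenability, every invariant measure on $X$ is such a marginal. We
compute traces along F{\o}lner sets, as is usual for the integrated
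density of states. The additional observation is that a homeomorphism of
the circle does not change the total variation of a function.

\begin{prop}\label{blind}
If invariant probability measures $\nu_1$ and $\nu_2$ have the same
marginal, then $\tau_{\nu_1}$ and $\tau_{\nu_2}$ agree on
$K_0(C(X\times\T)\rtimes\Gamma)$.
\end{prop}
\begin{proof}
Let $p$ be a $d\times d$ projection over the crossed product. Choose a
self-adjoint $a=\sum_{g\in K}f_gu_g$ with $\|a-p\|<1/4$, where $K$ is
finite and contains the identity, and the matrix valued functions $f_g$
are Lipschitz in $t$ uniformly in $x$. Let $\theta$ be a smooth real
function which is $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. Then
$\theta(a)$ is a projection equivalent to $p$, and $\theta'(a)=0$. Put
$f=\Tr E(\theta(a))$, where $E$ is the conditional expectation. We must
show that $\nu_1(f)=\nu_2(f)$.

For $\xi\in X\times\T$ let $\pi_\xi$ be the regular representation on
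$\ell^2(\Gamma)\otimes\C^d$. For finite $F\subset\Gamma$ let $a_F(\xi)$
be the compression of $\pi_\xi(a)$ to $\ell^2(F)\otimes\C^d$. Its
nonzero blocks are $f_g(gh\xi)$, in position $(gh,h)$. As $\xi$ runs
around a fiber, each block has total variation bounded independently of
$h$ and of the fiber.

Let $\ep>0$. Approximate $\theta$ and $\theta'$ within $\ep/2$ on
$[-2,2]$ by polynomials of degree at most $R$. If $K^Rh\subset F$, the
$h$-th columns of $\theta(a_F(\xi))$ and $\theta'(a_F(\xi))$ are within
$\ep$ of those of $\pi_\xi(\theta(a))$ and of $0$, respectively. Choose
$F$ so that this applies to all but $\ep|F|$ of its elements. With a
constant $C$ independent of $\ep$ and $F$, we get
\[ \Bigl|\Tr\theta(a_F(\xi))-\sum_{h\in F}f(h\xi)\Bigr|\le C\ep|F|. \]
Along a fiber, $a_F$ is a continuous path of bounded variation, and so
it is Lipschitz after a change of parameter. Thus
$d\Tr\theta(a_F)=\Tr(\theta'(a_F)\,da_F)$. The coefficient of the
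$(gh,h)$ block of $da_F$ has norm at most $\ep$ if $K^Rh\subset F$, and
at most $\|\theta'\|_\infty$ otherwise. After enlarging $C$, it follows
that $\Tr\theta(a_F)$ varies by at most $C\ep|F|$ on each fiber. So
$|F|^{-1}\sum_{h\in F}f\circ h$ is within $3C\ep$ of a function on $X$,
and $|\nu_1(f)-\nu_2(f)|\le6C\ep$.
\end{proof}

\begin{thm}\label{rr0}
For a free minimal action of a countably infinite amenable group
$\Gamma$ on $X\times\T$, the following are equivalent.
\begin{enumerate}
\item The action is rigid.
\item $C(X\times\T)\rtimes\Gamma$ has real rank zero.
\end{enumerate}
\end{thm}
\begin{proof}
(2)$\Rightarrow$(1). Projections separate traces, so
Proposition \ref{blind} applies.

(1)$\Rightarrow$(2). The crossed product of a free minimal action of
$\Gamma$ on a finite dimensional compact metrizable space is
$\mathcal Z$-stable \cite{GL}. A unital simple exact finite
$\mathcal Z$-stable algebra has real rank zero if $K_0$ has dense image
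in the continuous affine functions on its traces \cite[Theorem 7.2]{R}.
By freeness and rigidity, the trace space is the simplex $M$ of
invariant measures on $X$. So it suffices to recall why $C(X,\Z)$ has
dense image in $\Aff(M)$.

The measures in $M$ have no atoms, so there is a nonempty clopen set $W$
with $\sup_{\mu\in M}\mu(W)$ as small as we wish. By minimality, any
$f\in C(X,\Z)$ has the same integrals as some $f'\in C(X,\Z)$ supported
in $W$, and $0\le f'-2\lfloor f'/2\rfloor\le1_W$. Hence the closure of
the image is divisible by two. It is therefore a real subspace, and it
contains the image of $C(X,\R)$, which is dense in $\Aff(M)$.
\end{proof}

We return to the homeomorphism $T$.

\begin{cor}\label{TR1}
The closure of the image of $K_0(A)$ in $\Aff(M_T)$ is the subspace
$\Aff(M_\alpha)$. A state on $K_0(A)$ is determined by its restriction
to $K^0(\alpha)$. The algebra $A$ has tracial rank at most one.
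\end{cor}
\begin{proof}
The first assertion follows from Proposition \ref{blind} and the density
just proved. The order of $K_0(A)$ is determined by traces
\cite[Theorem 3.13]{LM2}. So every element lies between two elements of
$K^0(\alpha)$ with arbitrarily close images, which gives the second
assertion. Moreover $K_0(A)$ is a noncyclic simple dimension group with
state space $M_\alpha$ \cite{EHS}, and $M_T\to M_\alpha$ maps the
extreme points onto the extreme points. By \cite{V}, such an Elliott
invariant belongs to a unital simple AH algebra with no dimension
growth, and these algebras have tracial rank at most one (see
\cite{L1}). Since $A$ is $\mathcal Z$-stable \cite{TW}, it is isomorphic
to that algebra by the classification theorem
\cite[Theorem A]{CGSTW}.
\end{proof}

\section{Ergodic measures and cyclic words}

For an ergodic $\mu\in M_\alpha$, let $E_\mu$ be the set of ergodic
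measures in $M_T$ with marginal $\mu$. The following lemma goes back in
substance to Furstenberg's analysis of skew products on the torus
\cite{F}.

\begin{lem}\label{atoms}
Let $\hmu\in M_{\ha}$ be ergodic with marginal $\mu$, and let
$\nu_1,\dots,\nu_r\in E_\mu$ be distinct, where $r\ge2$. For almost
every $x$, the measures $\nu_{i,x}$ are uniform on disjoint finite sets.
Let $C_x$ be their union, the atoms of $\nu_{i,x}$ being labeled $i$.
\begin{enumerate}
\item The cyclic word obtained by reading the labels of $C_x$ in the
direction $e$ is the same for $\hmu$-almost all $(x,e)$.
\item For almost every $x$, the homeomorphisms of $\T$ which preserve
the labeled set $C_x$ act transitively on the atoms of each label. If
$\gamma_*\hmu\ne\hmu$, those of degree one already do so. If
$\gamma_*\hmu=\hmu$, one of them has degree $-1$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $(x,t)\mapsto\nu_{1,x}(\{t\})$ is invariant, hence constant
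$\nu_1$-almost everywhere. Suppose that the constant is zero. Take an
ergodic lift $\tilde\nu$ of $\nu_1$ for $\widetilde T$, with marginal
$m$ on $\hat X$. Its fiber measures have no atoms. Their distribution
functions, taken in the direction $e$, define a factor map onto a
measurable rotation extension of $(\hat X,m)$. This map sends
$\tilde\nu$ to $m\times\mathrm{Leb}$, which is therefore ergodic. Every
invariant measure of that extension with marginal $m$ averages to
$m\times\mathrm{Leb}$ under the fiber rotations, and so equals it by
extremality. Consequently a $\widetilde T$-invariant measure with
marginal $m$ gives no mass to the arcs collapsed by the distribution
functions, and it equals $\tilde\nu$. But $\int\nu_{2,x}\,dm(x,e)$ is a
different such measure.

Thus the constant is positive, and $\nu_{1,x}$ is uniform on a finite
set. The same holds for each $\nu_i$. The sets are disjoint because
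distinct ergodic measures are mutually singular. The word in (1) is an
$\ha$-invariant function, which proves (1).

For $t\in C_x$ let $w(x,e,t)$ be the linear word read from $t$ in the
direction $e$. If $\gamma_*\hmu\ne\hmu$, then $\hmu$ is carried by the
graph of a Borel function $e(x)$. The function $w(x,e(x),t)$ is then
$T$-invariant, hence constant $\nu_i$-almost everywhere. If
$\gamma_*\hmu=\hmu$, the same is true of the unordered pair
$\{w(x,1,t),w(x,-1,t)\}$, and by (1) the cyclic word equals its reverse.
This gives (2).
\end{proof}

Let $W_{\hmu}(\nu_1,\dots,\nu_r)$ be the cyclic word in (1), with each
maximal run of equal letters replaced by a single letter. By (2), a run
has at most two letters. We write $W\preceq W'$ if the cyclic word $W$
is obtained from $W'$ by deleting letters. When $T$ is orientation
preserving, the word is $(1\,2\cdots r)^k$ after renumbering. In that
case the words record a cyclic order on $E_\mu$ and the number $k$ of
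atoms in a fiber.

\begin{df}
Let $(\kappa,\rho)$ be a $K$-datum. An affine homeomorphism
$\lambda:M_T\to M_S$ is \emph{compatible} if
$(\lambda\nu)(f)=\tau_\nu(\kappa[f])$ for all $\nu\in M_T$ and
$f\in C(Y,\Z)$. A compatible $\lambda$ is \emph{admissible} if
\[ W_{\hmu}(\nu_1,\dots,\nu_r)\preceq
W_{\rho^*\hmu}(\lambda\nu_1,\dots,\lambda\nu_r) \]
for all $\hmu,\nu_1,\dots,\nu_r$ as in Lemma \ref{atoms}. It
\emph{preserves words} if equality always holds.
\end{df}

\begin{lem}\label{necessary}
Let $\chi_n=\sigma_n\times\omega_n$ be homeomorphisms from $X\times\T$
to $Y\times\T$, and let $W=W_{\hmu}(\nu_{1,n},\dots,\nu_{r,n})$ be
independent of $n$. Suppose that $\chi_{n*}\nu_{i,n}\to\nu'_i$, where
the $\nu'_i\in M_S$ are distinct and ergodic. Then
$W\preceq W_{\hmu'}(\nu'_1,\dots,\nu'_r)$ for some ergodic lift $\hmu'$
of their common marginal $\mu'$. If $\hat\chi_{n*}\hmu$ converges to an
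ergodic element of $M_{\hb}$, we may take $\hmu'$ to be this limit.
\end{lem}
\begin{proof}
Write $W=w_1\cdots w_q$. For each $n$, choose measurably one atom
$t_j(x,e)$ from each run, so that $t_j$ has label $w_j$ and
$t_1,\dots,t_q$ follow each other in the direction $e$. Under $\hmu$,
the law of $(x,t_j)$ is at most $2q\,\nu_{w_j,n}$. Let $m$ be a weak-$*$
accumulation point of the laws of
\[ \bigl(\hat\chi_n(x,e),\omega_{n,x}(t_1),\dots,\omega_{n,x}(t_q)\bigr)
\in\hat Y\times\T^q. \]
For $m$-almost every $(y,e',s_1,\dots,s_q)$, the points $e's_j$ have
lifts with $\tilde s_1\le\dots\le\tilde s_q\le\tilde s_1+1$, because
this condition is closed. The law of $(y,s_j)$ is at most
$2q\,\nu'_{w_j}$, so $s_j$ is almost surely an atom with label $w_j$.
Cyclically adjacent letters of $W$ differ, so all the inequalities are
strict. Finally, the law of $(y,e')$ projects to $\mu'$, and hence is
dominated by $\hmu'+\gamma_*\hmu'$ for any ergodic lift $\hmu'$. Both
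assertions follow.
\end{proof}

The converse is the central step. It must hold uniformly on $M_T$,
although admissibility concerns only finitely many ergodic measures at a
time.

\begin{prop}\label{move}
Let $\lambda$ be admissible for $(\kappa,\rho)$, and let $\hs$ be one of
the maps of Lemma \ref{base}. For every finite
$\cF\subset C(Y\times\T)$ and every $\ep>0$ there is a homeomorphism
$\chi$ covering $\hs$ such that
\[ |\nu(f\circ\chi)-(\lambda\nu)(f)|<\ep
\qquad(f\in\cF,\ \nu\in M_T). \]
\end{prop}
\begin{proof}
Identify $X$ with $Y$ and reflect fibers so that $\hs$ is the identity.
Then $\rho^*$ is the identity and $\lambda$ preserves marginals. Put
$\Omega=\Homeo^+(\T)$, and write $f^\omega=f\circ(\id\times\omega)$ for
$\omega\in C(X,\Omega)$. We may assume that the functions in $\cF$ are
real, and Lipschitz in $t$ uniformly in $x$. For any such functions
$f_1,\dots,f_r$ and any $\nu_1,\dots,\nu_r\in M_T$, we claim that
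\begin{equation}\label{dual}
\sup_{\omega\in C(X,\Omega)}\sum_i\nu_i(f_i^\omega)\ge
\sum_i(\lambda\nu_i)(f_i).
\end{equation}
The supremum may be taken separately in each fiber, inside the integral
over $X$. Indeed, $\Omega$ is separable, so the fiberwise supremum is
approached by Borel maps $\omega$ with finitely many values. Such a map
agrees with a locally constant one outside a set of small measure.

\emph{Step 1: all $\nu_i$ lie in one $E_\mu$.}
Adding the functions which belong to equal measures, we may assume that
the $\nu_i$ are distinct. If $r=1$, use elements of $\Omega$ which
converge, outside one point that is not an atom of $\nu_{1,x}$, to a
point where $f_1(x,\cdot)$ is maximal.

Let $r\ge2$, and let $\hmu$ be an ergodic lift of $\mu$. Let $C_x$ and
$C'_x$ be the labeled sets of the $\nu_i$ and of the $\lambda\nu_i$. By
admissibility, for almost every $x$ there is a label preserving map
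$c:C_x\to C'_x$ which is a limit of restrictions of elements of
$\Omega$. Let $g'$ range over the finite group of permutations of $C'_x$
given by Lemma \ref{atoms}(2), using only maps of degree one if
$\gamma_*\hmu\ne\hmu$. For each $g'$ there is a symmetry $g$ of $C_x$ of
the same degree, and $g'cg$ is again a limit of restrictions of elements
of $\Omega$. Since $g$ preserves $\nu_{i,x}$, transitivity shows that
the average of $(g'cg)_*\nu_{i,x}$ is $(\lambda\nu_i)_x$ for every $i$.
A supremum is at least an average, so \eqref{dual} follows.

\emph{Step 2: the general case of \eqref{dual}.}
Choose $I$ uniformly from $\{1,\dots,r\}$. Then choose an ergodic
measure $\eta$ according to the ergodic decomposition of $\nu_I$, and a
point $(x,t)$ according to $\eta$. The marginal $\mu$ of $\eta$ is
almost surely a function of $x$, because $x$ is generic for it. Given
$\mu$, the point $x$ has law $\mu$ and is independent of $(I,\eta)$.

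Let $(I_j,\eta_j,t_j)$, $j\in\N$, be conditionally independent copies of
$(I,\eta,t)$ given $x$. Then every $\eta_j$ lies in $E_\mu$. Given $\mu$
and all the $(I_j,\eta_j)$, the point $x$ still has law $\mu$, and
$(x,t_j)$ has law $\eta_j$. Apply Step 1 under this conditioning. Since
$\lambda$ preserves barycenters, we obtain
\[ \E\sup_{g\in\Omega}\frac1n\sum_{j=1}^nf_{I_j}(x,g(t_j))
\ge\E\,\frac1n\sum_{j=1}^n(\lambda\eta_j)(f_{I_j})
=\frac1r\sum_i(\lambda\nu_i)(f_i). \]
The functions $f_i(x,g(\cdot))$ have supremum norm and total variation
bounded independently of $g$. By the Glivenko--Cantelli theorem, applied
conditionally on $x$, the averages on the left converge almost surely
and uniformly in $g$. So the left side tends to
$\E\sup_g\E[f_I(x,g(t))\mid x]$. This is $1/r$ times the left side of
\eqref{dual}.

\emph{Step 3: uniformity.}
Every continuous functional on $\Aff(M_T)$ is a linear combination of
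point evaluations. Apply \eqref{dual} and the Hahn--Banach theorem in
$\Aff(M_T)^{\cF}$. For any $\delta>0$ we obtain
$\omega^1,\dots,\omega^p$ such that $\bar f=p^{-1}\sum_jf^{\omega^j}$
satisfies $|\nu(\bar f)-(\lambda\nu)(f)|<\delta$ for all $f\in\cF$ and
$\nu\in M_T$.

\emph{Step 4: removing the average.}
Choose $q$ so that each $f^{\omega^j}$ varies by less than $\delta$ on
arcs of length $1/q$. Fix $x\in X$ and $m\in\N$. There are at most $qm$
points $t$ such that $T^i(x,t)\in X\times(q^{-1}\Z/\Z)$ for some
$0\le i<m$. They cut the fiber into arcs whose first $m$ images have
length at most $1/q$. Choose $j_0,\dots,j_{m-1}$ independently and
uniformly from $\{1,\dots,p\}$, and put
\[ D_f(x,t)=\frac1m\sum_{i=0}^{m-1}
\bigl(f^{\omega^{j_i}}-\bar f\bigr)(T^i(x,t)). \]
By Hoeffding's inequality, $|D_f(x,t)|\ge\delta$ has probability at most
$2e^{-cm}$, where $c>0$ is independent of $x$, $t$ and $m$. Let $m$ be
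so large that $2qm|\cF|e^{-cm}<1$. Then some choice gives
$|D_f|<\delta$ at all the cutting points, for all $f\in\cF$. It follows
that $|D_f|<3\delta$ on the fiber over $x$, and hence over a
neighborhood of $x$.

Take a Kakutani--Rohlin partition of $X$ all of whose heights are this
large. Divide its towers so that one choice works on the whole base of
each tower, and put $\omega=\omega^{j_i}$ on the $i$-th level.
Integrating along the towers gives
$|\nu(f^\omega)-\nu(\bar f)|\le3\delta$ for every $\nu\in M_T$. It
remains to take $\delta=\ep/4$.
\end{proof}

\section{Approximate $K$-conjugacy}

Let $\cH$ be the group of increasing homeomorphisms of $\R$ which
commute with $t\mapsto t+1$. Every $h\in\cH$ satisfies
\begin{equation}\label{osc}
|h(t)-t-h(0)|\le1\qquad(t\in\R).
\end{equation}
For a string $g=(g_0,\dots,g_{m-1})$ in $\cH$ and $\delta\in\R$, put
$g^{[\delta]}=(g_{m-1}+\delta)\circ\dots\circ(g_0+\delta)$. Fix
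continuous families of lifts $F_x$ of $\phi_x$ and $G_y$ of $\psi_y$ to
$\R$. Write $G_y^n=G_{\beta^{n-1}y}\circ\dots\circ G_y$, and similarly
$F_x^n$.

The first lemma says that a minimal system is not mode-locked from
either side. Over irrational rotations this question was studied by
Bjerkl\"ov and J\"ager \cite{BJ}. Interpolation along return towers is
also the dynamical tool of \cite{LLW}. We give full proofs, since we
must keep track of invariant measures and winding numbers.

\begin{lem}\label{unlock}
Suppose that $G_y\in\cH$ for all $y$. For every $\ep>0$ there is $N$
such that every string $g=(G_y,\dots,G_{\beta^{N-1}y})$ satisfies
\begin{equation}\label{free}
g^{[\ep]}>g^{[0]}+1,\qquad g^{[-\ep]}<g^{[0]}-1.
\end{equation}
\end{lem}
\begin{proof}
By reflection it suffices to treat the first inequality. Write $P^n_y$
for $g^{[\ep]}$ when the string has length $n$. We let $S$ act
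diagonally, through $G$, on tuples in $Y\times\R^d$ taken modulo
simultaneous integer translation. The set
\[ \mathcal N=\{(y,t,s):t\le s\le t+1,\
P^n_y(t)\le G^n_y(s)\text{ for all }n\ge0\} \]
is compact and forward invariant. It is enough to show that it is empty.
For then each $(y,t)$ satisfies $P_y^n(t)>G_y^n(t)+1$ for some $n$. This
condition is open and persists as $n$ grows, so compactness gives $N$.

Suppose that $\mathcal N\neq\emptyset$. The function
$w(y,t,s)=\sup_{n\ge0}(G^n_y(s)-G^n_y(t))$ is lower semicontinuous and
does not increase along orbits. Let $\ell$ be its minimum on
$\mathcal N$, and let $L\subset\mathcal N$ be the set where it is
attained. Then $L$ is closed and forward invariant. By minimality of
$S$, every $(y,t)$ has an $s$ with $(y,t,s)\in L$.

Choose $q$ with $G_y(t+1/q)\le G_y(t)+\ep/2$ for all $y$ and $t$. By
induction,
\[ G^n_y(t+1/q)\le P^n_y(t)-\ep/2\le G^n_y(s)-\ep/2
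\qquad(n\ge1,\ (y,t,s)\in\mathcal N). \]
Fix $y$, and for $0\le j<q$ choose $s_j$ with $(y,j/q,s_j)\in L$. Move
the $q$ triples $(j/q,(j+1)/q,s_j)$ simultaneously, and take a minimal
subset of the $\omega$-limit set. The differences between the first two
entries of the triples always add up to one. Projecting to a suitable
triple, we therefore obtain a minimal set $M$ of points $(y,t,r,s)$ on
which $(y,t,s)\in L$ and $t\le r\le s-\ep/2$, and on which $r$ is not
identically $t$.

By minimality and compactness, $r-t$ is bounded away from zero on $M$.
Hence $w(y,t,r)<\ell$ and $w(y,r,s)<\ell$ on $M$, so neither $(y,t,r)$
nor $(y,r,s)$ ever belongs to $\mathcal N$. Start at a point of $M$. At
some time $n$ the perturbed orbit of $t$ passes the orbit of $r$. From
then on it lies above the perturbed orbit started at $G^n_y(r)$, which
later passes the orbit of $s$. This contradicts
$(y,t,s)\in\mathcal N$.
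\end{proof}

\begin{lem}\label{steer}
Let $f$ and $g$ be strings of length $m$ in $\cH$, and let
$h,h'\in\cH$ satisfy $g^{[-\ep]}h\le h'f^{[0]}\le g^{[\ep]}h$. Then
there are $h_0=h,h_1,\dots,h_m=h'$ in $\cH$, depending continuously on
the data, such that $\|h_{i+1}f_i-g_ih_i\|_\infty\le\ep$.
\end{lem}
\begin{proof}
Define $P_i,Q_i\in\cH$ by $P_0=h$, $P_{i+1}=g_iP_i-\ep$,
$Q_m=h'f^{[0]}$ and $Q_{i+1}=g_iQ_i+\ep$. The hypothesis says that
$Q_0\le P_0$ and $P_m\le Q_m$. Since $g_i$ commutes with taking maxima,
$h_i=\max(P_i,Q_i)\circ(f_{i-1}\circ\dots\circ f_0)^{-1}$ has the
required properties.
\end{proof}

In the orientation preserving case we put $a_F(x,t)=F_x(t)-t$, and
similarly $a_G$.

\begin{prop}\label{correct}
Let $\hs_n$ be as in Lemma \ref{base}, lying over $\sigma_n:X\to Y$. Let
$\cF\subset C(Y\times\T)$ be finite and let $\ep>0$. There are $n_0$ and
functions $f^\sharp\in C(Y\times\T)$, for $f\in\cF$, such that
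$\nu'(f^\sharp)=\nu'(f)$ for all $\nu'\in M_S$ and the following holds.
\begin{enumerate}
\item If $n\ge n_0$ and $\chi$ covers $\hs_n$, there is a homeomorphism
$\Sigma$ covering $\hs_n$ such that $\Sigma T\Sigma^{-1}$ is within
$\ep$ of $S$ and
\[ |\nu(f\circ\Sigma)-\nu(f^\sharp\circ\chi)|<\ep
\qquad(f\in\cF,\ \nu\in M_T). \]
\item Suppose in addition that all $F_x$ and $G_y$ lie in $\cH$, that
$\hs_n=\sigma_n\times\id$, and that $\nu(a_F)=\nu'(a_G)$ whenever the
marginals of $\nu\in M_T$ and $\nu'\in M_S$ correspond under $\sigma_n$.
Then $\Sigma$ can be chosen so that its fiber maps have lifts
$h\in C(X,\cH)$ with
$\|h_{\alpha x}F_x-G_{\sigma_nx}h_x\|_\infty\le\ep$ for all $x$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\ep<1$ and $\|f\|\le1$ for $f\in\cF$. Apply
Lemma \ref{unlock} to the minimal components of $\widetilde S$, with the
lifts $\widetilde G_{(y,e)}(t)=e\deg(\psi_y)G_y(et)$, and obtain $N$.
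Choose a nonempty clopen $V\subset Y$ whose first return time $m(y)$
always exceeds $40N/\ep$. Put $f^\sharp=\sum_{i<m(y)}f\circ S^i$ on
$V\times\T$, and $f^\sharp=0$ elsewhere. Then $f^\sharp$ and $f$ have
the same invariant integrals.

Write $\sigma=\sigma_n$, $U=\sigma^{-1}(V)$ and
$g_x^i=G_{\sigma\alpha^{i-1}x}\circ\dots\circ G_{\sigma x}$. Since
$\hs_n\ha^i\hs_n^{-1}\to\hb^i$ for each $i$, the following hold for
large $n$.
\begin{itemize}
\item $\hs_n\ha\hs_n^{-1}$ and $\hb$ have the same second coordinate,
and their first coordinates are within $\ep$.
\item The first return time of $x\in U$ to $U$ is $m=m(\sigma x)$.
\item For $x\in U$, $i\le m$, $t\in\T$ and $f\in\cF$, we have
$\|g^i_x-G^i_{\sigma x}\|_\infty\le1$ and
$|f(\sigma\alpha^ix,g_x^i(t))-f(S^i(\sigma x,t))|<\ep/2$.
\item Every string $(\widetilde G_{\hs_n\ha^i(x,e)})_{0\le i<N}$
satisfies \eqref{free}.
\end{itemize}
Fix such an $n$. Reflecting fibers of $X\times\T$, we may assume that
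$\hs_n=\sigma\times\id$. Then $\phi_x$ and $\psi_{\sigma x}$ have the
same degree, and the fiber maps of $\chi$ have degree one. Let
$\alpha_U$ be the first return map.

(1) Lift the fiber maps of $\chi$ over $U$ to $h\in C(U,\cH)$. Choose a
locally constant integer $j(x)$ so that $h'_x=h_{\alpha_Ux}+j(x)$
satisfies
\begin{equation}\label{ten}
\|h'_xF_x^m-g_x^mh_x\|_\infty\le10\qquad(x\in U).
\end{equation}
By \eqref{osc}, it is enough to bring the values at $0$ within one of
each other. Put
\[ h_{\alpha^ix}=g^i_xh_x(F^i_x)^{-1}\qquad(0\le i\le m-10N). \]
To define $h$ on the remaining levels, reflect the fibers over
$\alpha^ix$ and $\sigma\alpha^ix$ for those $i$ for which $F^i_x$ is
decreasing. All maps along the tower become increasing. The last $10N$
maps on the side of $S$ form a string $g$ made of ten strings satisfying
\eqref{free}. Hence $g^{[\ep]}\ge g^{[0]}+10$ and
$g^{[-\ep]}\le g^{[0]}-10$. By \eqref{ten}, Lemma \ref{steer} joins
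$h_{\alpha^{m-10N}x}$ to $h'_x$, continuously in $x$.

Since $h'_x$ and $h_{\alpha_Ux}$ induce the same map of $\T$, we obtain
a homeomorphism $\Sigma$ with $\Sigma T$ within $\ep$ of $S\Sigma$. For
$\nu\in M_T$,
\[ \nu(f\circ\Sigma)-\nu(f^\sharp\circ\chi)=
\int_{U\times\T}\sum_{i<m}
\bigl(f\circ\Sigma\circ T^i-f\circ S^i\circ\chi\bigr)\,d\nu. \]
Each term with $i\le m-10N$ is smaller than $\ep/2$ in absolute value,
and $\int_{U\times\T}m\,d\nu=1$. The other terms contribute at most
$20N\nu(U\times\T)<\ep/2$.

(2) We must choose the lift $h$ on $U$ so that \eqref{ten} holds with
$j=0$. Put $\Delta(x)=g^m_x(0)-F^m_x(0)$. Let $\nu\in M_T$ have marginal
$\mu$. Summing $a_F$ along the towers and using \eqref{osc}, we find
\[ \Bigl|\nu(a_F)-\int_UF^m_x(0)\,d\mu\Bigr|\le\mu(U). \]
The same estimate holds for $G$, $V$ and $\sigma_*\mu$. With
$\|g^m_x-G^m_{\sigma x}\|_\infty\le1$, this gives
$|\int_U\Delta\,d\mu|\le3\mu(U)$. Every $\alpha_U$-invariant probability
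measure is a normalized restriction of some $\mu\in M_\alpha$. So a long
Birkhoff average of $\Delta$ under $\alpha_U$ is bounded by $4$. It
differs from $\Delta$ by a coboundary, and hence there is
$b\in C(U,\R)$ with $|\Delta-(b\alpha_U-b)|\le4$. Choose the lift with
$|h_x(0)-b(x)|\le1$. Four applications of \eqref{osc} now give
\eqref{ten} with $j=0$.
\end{proof}

It remains to control the extra generator of $K_0(A)$ in the orientation
preserving case. In place of the Rieffel projections of \cite{LM2} we
use the mapping torus. For an automorphism $\theta$ of a unital
commutative $C^*$-algebra $D$, there is a natural isomorphism from $K_1$
of the mapping torus to $K_0(D\rtimes\Z)$, compatible with the
Pimsner--Voiculescu sequence \cite{C,P}. Suppose that $w$ is unitary,
$a$ is self-adjoint and $\theta(w)=we^{2\pi\ii a}$. Let
$\langle w,a\rangle\in K_0(D\rtimes\Z)$ correspond to the path
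$s\mapsto we^{2\pi\ii sa}$. This symbol is additive and homotopy
invariant. We fix the sign so that $\langle1,p\rangle=[p]$ for
projections $p$. Then $\tau_\nu(\langle w,a\rangle)=\nu(a)$ by Connes'
trace formula \cite{C}.

Put $e_F=\langle z,a_F\rangle$, with $\theta(f)=f\circ T$. Its
Pimsner--Voiculescu boundary is $\pm[z]$, so
$K_0(A)=K^0(\alpha)\oplus\Z e_F$. Adding $f\in C(X,\Z)$ to $F$ adds
$[f]$ to $e_F$, and reflecting all fibers changes the sign of $e_F$.

\begin{lem}\label{rieffel}
Suppose that all $F_x$ and $G_y$ lie in $\cH$. Let $(\Sigma_n)$ be an
approximate conjugacy with base maps $\sigma_n$ and fiber lifts
$h_n\in C(X,\cH)$. If
$\sup_x\|h_{n,\alpha x}F_x-G_{\sigma_nx}h_{n,x}\|_\infty\to0$, then
$(\Sigma_n)$ sends $e_G$ to $e_F$.
\end{lem}
\begin{proof}
Put $b_n(x,t)=h_{n,x}(t)-t$, $w_n=z\circ\Sigma_n=ze^{2\pi\ii b_n}$ and
$a_n=a_F+b_n\circ T-b_n$. Shrinking $b_n$ to zero shows that
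$\langle w_n,a_n\rangle=e_F$. The hypothesis says that
$\|a_n-a_G\circ\Sigma_n\|\to0$, so $(a_n)$ is bounded. Hence
$\langle(w_n),(a_n)\rangle$ is defined over $\ell^\infty(C(X\times\T))$.
By naturality, its image in $K_0(\ell^\infty(A))$ lifts the image of
$e_G$ and has every coordinate equal to $e_F$.
\end{proof}

\begin{thm}\label{Kconj}
For arbitrary minimal homeomorphisms $T$ and $S$, the following are
equivalent.
\begin{enumerate}
\item $T$ and $S$ are approximately $K$-conjugate.
\item There exists a $K$-datum.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is Lemma \ref{datum}.

(2)$\Rightarrow$(1). If $\ha$ is minimal, Lemma \ref{base} and
Proposition \ref{correct}(1) give an approximate conjugacy. It induces
$\kappa$ on $K_0(B)=K^0(\beta)$. By \eqref{K1}, it induces on $K_1$ the
isomorphism given by $[u]\mapsto[u]$ and $\rho$.

In the orientation preserving case,
$\kappa(e_G)\in\pm e_F+K^0(\alpha)$. After a reflection and a change of
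lift we have $\kappa(e_G)=e_F$. Choose the sign of $\rho$ so that it
does not interchange the two summands. If the marginals of $\nu$ and
$\nu'$ correspond, then $\tau_\nu\circ\kappa=\tau_{\nu'}$ on $K_0(B)$ by
Corollary \ref{TR1}, and so $\nu(a_F)=\nu'(a_G)$. Now
Proposition \ref{correct}(2) and Lemma \ref{rieffel} give an approximate
conjugacy which induces $\kappa$ on $K_0$ and acts on $K_1$ as before.

In both cases the inverse datum gives an approximate conjugacy in the
other direction which induces the inverse maps.
\end{proof}

\section{$C^*$-strong approximate conjugacy}

Let $CU(A)$ be the closure of the commutator subgroup of the unitary
group $U(A)$. Since $A$ has stable rank one \cite[Theorem 3.12]{LM2}, we
have $U(A)/U_0(A)=K_1(A)$. By \cite{Th} and Corollary \ref{TR1},
$U_0(A)/CU(A)$ is isomorphic, as a topological group, to the Banach
space
\[ Q=\Aff(M_T)/\Aff(M_\alpha). \]
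The class of $e^{2\pi\ii a}$ corresponds to $\nu\mapsto\tau_\nu(a)$. We
use the following results of classification theory.

\medskip\noindent
\textbf{Existence.} Every isomorphism between the Elliott invariants of
$B$ and $A$ is induced by an isomorphism. For every homomorphism
$\eta:K_1(A)\to Q$ there is an automorphism of $A$, trivial in $KL$ and
on traces, which multiplies the class of each $w$ in $U(A)/CU(A)$ by
$\eta[w]$.

Both statements follow from \cite[Theorem B and Corollary C]{CGSTW} and
Elliott's intertwining argument, because $A$ and $B$ are unital, simple,
separable, nuclear, $\mathcal Z$-stable and satisfy the UCT.
Compatibility with total $K$-theory holds because $\eta$ vanishes on
torsion. For limits of circle algebras this goes back to \cite{NT}.

\medskip\noindent
\textbf{Uniqueness.} For every finite $\cF\subset C(Y\times\T)$ and
$\ep>0$ there is a finitely generated subgroup $P\subset C(Y,\Z)$ with
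the following property. Let $\pi_n,\pi'_n:C(Y\times\T)\to A$ be unital
homomorphisms which agree on $K_0$ and $K_1$. Suppose that
$\tau\circ\pi_n\in M_S$ for all traces $\tau$, that
$\sup_\tau|\tau(\pi_n(f)-\pi'_n(f))|\to0$ for all $f$, and that the
class of $\pi'_n(z^f)\pi_n(z^f)^*$ tends to zero in $Q$ for $f\in P$.
Then for large $n$ there is a unitary $v\in A$ with
$\|v\pi_n(f)v^*-\pi'_n(f)\|<\ep$ for all $f\in\cF$.

This is the sequential form of \cite[Theorem 5.3]{L2}; compare
\cite[Section 3]{LM3}. That theorem applies because $A$ has tracial rank
at most one, the $K$-groups of $C(Y\times\T)$ are free, and the measures
in $M_S$ are uniformly bounded below on balls of each fixed radius.

\begin{lem}\label{implement}
Let $\Phi_n:B\to A$ be isomorphisms inducing $\lambda_n:M_T\to M_S$, and
let $(\Sigma_n)$ be an approximate conjugacy. Suppose that $\Phi_n$ and
$\Sigma_n$ induce the same maps $K_*(C(Y\times\T))\to K_*(A)$, and that
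\[ \sup_{\nu\in M_T}|\nu(f\circ\Sigma_n)-(\lambda_n\nu)(f)|\to0
\qquad(f\in C(Y\times\T)). \]
Then, along a subsequence, there are automorphisms $\theta_n$ of $A$,
trivial in $KL$ and on traces, with
$\|\theta_n\Phi_n(f)-f\circ\Sigma_n\|\to0$ for all $f\in C(Y\times\T)$.
\end{lem}
\begin{proof}
For a unitary $w\in C(Y\times\T)$, let $\delta_n(w)\in Q$ be the class
of $(w\circ\Sigma_n)\Phi_n(w)^*$. Then $\delta_n$ is a homomorphism. If
$w$ is an exponential, $\delta_n(w)\to0$ by the hypothesis on measures.
If $w=(v\circ S)v^*$, then $\Phi_n(w)$ is a commutator, and
$w\circ\Sigma_n$ is asymptotically equal to the commutator
$(v\circ\Sigma_n\circ T)(v\circ\Sigma_n)^*$. So again
$\delta_n(w)\to0$. By the Pimsner--Voiculescu sequence, these two kinds
of unitaries generate the kernel of the map to $K_1(B)$. Since $Q$ is a
normed space, $\delta_n(w)\to0$ whenever $[w]\in K_1(B)$ has finite
order.

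Given $\cF$ and $\ep$, take $P$ from the uniqueness statement. Let $P_0$
consist of those $f\in P$ for which $[z^f]\in K_1(B)$ has finite order.
Then $P/P_0$ is free, so $P=P_0\oplus P_1$, and $P_1$ embeds in
$K_1(B)$. As $Q$ is divisible, there is $\eta_n:K_1(A)\to Q$ with
$\eta_n[\Phi_n(z^f)]=\delta_n(z^f)$ for $f\in P_1$. It vanishes on
torsion. Let $\theta_n$ be the corresponding automorphism. The
uniqueness statement applies to $\pi_n=\theta_n\Phi_n|C(Y\times\T)$ and
$\pi'_n(f)=f\circ\Sigma_n$. Absorb the resulting inner automorphism into
$\theta_n$. We finish by letting $\cF$ exhaust a dense set and $\ep$
tend to zero.
\end{proof}

\begin{prop}\label{oneside}
Let $\lambda$ be admissible for a $K$-datum $(\kappa,\rho)$. Let
$\kappa_1:K_1(B)\to K_1(A)$ be given by $[u]\mapsto[u]$ and $\rho$. Then
some isomorphism $\Phi:B\to A$ induces $(\kappa,\kappa_1,\lambda)$. For
every such $\Phi$ there are an approximate conjugacy $(\Sigma_n)$ and
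isomorphisms $\Phi_n$, agreeing with $\Phi$ in $KL$ and on traces, such
that $\|\Phi_n(f)-f\circ\Sigma_n\|\to0$ for all $f\in C(Y\times\T)$.
\end{prop}
\begin{proof}
By compatibility and Corollary \ref{TR1},
$\tau_\nu\circ\kappa=\tau_{\lambda\nu}$ on $K_0(B)$. So
$(\kappa,\kappa_1,\lambda)$ is an isomorphism of Elliott invariants, and
$\Phi$ exists. Given $\cF$ and $\ep$, take $f^\sharp$ and $n\ge n_0$
from Proposition \ref{correct}. Proposition \ref{move} gives $\chi$
covering $\hs_n$ such that $\nu(f^\sharp\circ\chi)$ is within $\ep$ of
$(\lambda\nu)(f^\sharp)=(\lambda\nu)(f)$, for all $\nu$ and all
$f\in\cF$. The corrected map $\Sigma$ satisfies
$|\nu(f\circ\Sigma)-(\lambda\nu)(f)|<2\ep$. Since it covers $\hs_n$, it
agrees with $\Phi$ on $K_*(C(Y\times\T))$. Varying $\cF$ and $\ep$, we
obtain a sequence to which Lemma \ref{implement} applies.
\end{proof}

We can now prove the main results.

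\begin{thm}\label{main}
For arbitrary minimal homeomorphisms $T$ of $X\times\T$ and $S$ of
$Y\times\T$, the following are equivalent.
\begin{enumerate}
\item $T$ and $S$ are $C^*$-strongly approximately conjugate.
\item $T$ and $S$ are strongly approximately $K$-conjugate.
\end{enumerate}
These conditions imply that $T$ and $S$ are approximately $K$-conjugate.
\end{thm}
\begin{proof}
(2)$\Rightarrow$(1) holds by definition.

(1)$\Rightarrow$(2). Let $\Phi_n$ and $\chi_n$ be as in
Definition \ref{relations}(2), and let $\Phi_n$ induce $\lambda_n$.
Lemma \ref{datum} gives a $K$-datum, which proves the last assertion by
Theorem \ref{Kconj}. Take $\hs_n$ from Lemma \ref{base}. Given $\cF$ and
$\ep$, take $f^\sharp$ and $n_0$ from Proposition \ref{correct}. Choose
a clopen partition of $Y$ such that each $f^\sharp(\cdot,t)$ varies by
less than $\ep$ on each member $V$.

For large $n\ge n_0$, the sets $\hs_n^{-1}(V\times\{1\})$ and
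$\hat\chi_n^{-1}(V\times\{1\})$ have the same class in $K^0(\ha)$ for
every $V$. So the first is carried onto the second by a map which is
locally a power of $\ha$. As $V$ varies, each of the two families
partitions a section of $\hat X\to X$. Hence there is $k\in C(X,\Z)$
such that $R(x,t)=T^{k(x)}(x,t)$ is a homeomorphism and $\hat R$ carries
each of the first sets onto the corresponding second set.

Write $\chi_nR=\sigma'\times\omega$. Then $\sigma'(x)$ and
$\sigma_n(x)$ always lie in the same member of the partition, and
$\chi=\sigma_n\times\omega$ covers $\hs_n$. Since $R$ preserves every
$\nu\in M_T$,
\[ |\nu(f^\sharp\circ\chi)-(\lambda_n\nu)(f)|
\le\ep+\|f^\sharp\circ\chi_n-\Phi_n(f^\sharp)\|, \]
which is less than $2\ep$ for large $n$. Correct $\chi$ by
Proposition \ref{correct}(1). The resulting $\Sigma$ satisfies
$|\nu(f\circ\Sigma)-(\lambda_n\nu)(f)|<3\ep$ for all $\nu$ and all
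$f\in\cF$. It agrees with $\Phi_n$ on $K_*(C(Y\times\T))$, because both
maps are given by $\rho$. Varying $\cF$ and $\ep$, we can apply
Lemma \ref{implement} to a subsequence of $(\Phi_n)$. The other
direction is treated in the same way, and the $KL$-classes do not
change.
\end{proof}

\begin{thm}\label{invariant}
Let $T$ and $S$ be arbitrary minimal homeomorphisms, and let
$\lambda:M_T\to M_S$ be an affine homeomorphism. The following are
equivalent.
\begin{enumerate}
\item $T$ and $S$ are strongly approximately $K$-conjugate, with every
$\Phi_n$ inducing $\lambda$ and every $\Phi'_n$ inducing $\lambda^{-1}$.
\item $T$ and $S$ are $C^*$-strongly approximately conjugate, with every
$\Phi_n$ inducing $\lambda$ and every $\Phi'_n$ inducing $\lambda^{-1}$.
\item There is a $K$-datum for which $\lambda$ is compatible and
preserves words.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) holds by definition.

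(2)$\Rightarrow$(3). Take the $K$-datum of Lemma \ref{datum}. Then
$\lambda$ is compatible, $\chi_{n*}\nu\to\lambda\nu$ for all
$\nu\in M_T$, and $\hat\chi_{n*}\hmu\to\rho^*\hmu$ for all
$\hmu\in M_{\ha}$. By Lemma \ref{necessary}, $\lambda$ is admissible.
Likewise $\lambda^{-1}$ is admissible for the inverse datum. Hence the
corresponding words are equal.

(3)$\Rightarrow$(1). Apply Proposition \ref{oneside} to $\lambda$ and
$\Phi$, and then to $\lambda^{-1}$ and $\Phi^{-1}$.
\end{proof}

\begin{cor}
\begin{enumerate}
\item If $T$ and $S$ are rigid, each of the three relations of
Definition \ref{relations} is equivalent to the existence of a
$K$-datum.
\item If $T$ has finitely many ergodic measures, then $T$ and $S$ are
strongly approximately $K$-conjugate if and only if there are a
$K$-datum and a compatible $\lambda$ which preserves words.
\end{enumerate}
\end{cor}
\begin{proof}
(1) A $K$-datum determines a compatible $\lambda$, and every $E_\mu$ is
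a singleton. Apply Lemma \ref{datum} and Theorems \ref{Kconj} and
\ref{invariant}.

(2) Only necessity needs proof. Along a subsequence, $\Phi_n$ and
$\Phi'_n$ induce fixed maps $\lambda$ and $\lambda'$. By
Lemma \ref{necessary} they are admissible for mutually inverse data. The
map $\lambda'\lambda$ has finite order, so $\lambda$ cannot lengthen any
word.
\end{proof}

\section{Examples}

The words are a genuine obstruction, even for rotation cocycles over an
odometer.

\begin{exm}
Put $q_n=4^{n+1}$. Let $\alpha$ be the odometer on
$X=\prod_{n\ge1}\Z/q_n\Z$, and let $\mu$ be its invariant measure. Using
the distance in the cyclic group, define
\[ g_n(x)=\min\bigl\{1,\ 2^{-n}\operatorname{dist}
(x_n,\{0,1,\dots,q_n/2-1\})\bigr\}. \]
The odometer moves each digit by at most one, so
$\xi=\sum_n(g_n\alpha-g_n)$ converges uniformly, and $\mu(\xi)=0$. For
$k\in\N$ put
\[ T_k(x,t)=(\alpha(x),t+\xi(x)/k), \]
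and let $A_k$ be the crossed product. If $x$ and $x'$ differ only in the
$n$-th digit, then
\begin{equation}\label{orbit}
(x,t)\ \text{ and }\ \bigl(x',t+(g_n(x')-g_n(x))/k\bigr)
\ \text{ lie in one orbit.}
\end{equation}

\emph{Minimality.} The function $g_n$ vanishes at $0$ and takes all the
values $j2^{-n}$, $0\le j\le2^n$. By \eqref{orbit}, the orbit closure of
$(0,t)$ contains $\{0\}\times[t,t+1/k]$, and hence the whole fiber over
$0$. Every nonempty closed invariant set meets this fiber. So $T_k$ is
minimal.

\emph{Ergodic measures.} The function $g_n$ is integer valued outside a
set of measure at most $2^{-n-1}$. Hence $g=\sum_ng_n$ is defined modulo
$\Z$ almost everywhere, and $kt-g(x)$ is an invariant function. For
$s\in\T$, let $\nu^k_s$ be the invariant measure whose fiber over $x$ is
uniform on the $k$ solutions of $kt=g(x)+s$.

An invariant function in $L^2(\nu^k_s)$ is a sum of invariant functions
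$f_j(x)e^{2\pi\ii jt}$ with $0\le j<k$. Let $\vartheta_n$ add $q_n/2$ to
the $n$-th digit without carrying. These maps preserve $\mu$ and tend to
the identity, so $f_j\circ\vartheta_n\to f_j$ in $L^2(\mu)$. On the
other hand, $|g_n\vartheta_n-g_n|=1$ outside a set of measure at most
$2^{-n}$. There \eqref{orbit} gives
$f_j\circ\vartheta_n=e^{\pm2\pi\ii j/k}f_j$. Thus $f_j=0$ for $j\ne0$,
and $\nu^k_s$ is ergodic.

Every ergodic measure is carried by a level set of $kt-g(x)$. It is then
dominated by $k\nu_s^k$ for some $s$, and so equals $\nu^k_s$. Rotating
the fibers by $\delta$ sends $\nu^k_s$ to $\nu^k_{s+k\delta}$. Therefore
$M_{T_k}$ is the simplex of probability measures on the circle of
parameters $s$. For cyclically ordered $s_1,\dots,s_r$, the word of
$\nu^k_{s_1},\dots,\nu^k_{s_r}$ in the positive direction is
$(1\,2\cdots r)^k$.

\emph{Comparison.} We have $K_0(A_k)=K^0(\alpha)\oplus\Z e$, where every
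trace takes the value $\mu(\xi)/k=0$ on $e$. Since traces determine the
order, the identity maps form a $K$-datum between any $T_k$ and $T_l$.
The map $\nu^k_s\mapsto\nu^l_s$ extends to a compatible affine
homeomorphism, which is admissible if $k\le l$. Hence all the $A_k$ are
isomorphic, and all the $T_k$ are approximately $K$-conjugate. In
particular they satisfy the finite coefficient $K$-condition of
\cite{LLW}.

Nevertheless, isomorphisms $\Phi_n:A_l\to A_k$ and homeomorphisms
$\chi_n$ with $\|\Phi_n(f)-f\circ\chi_n\|\to0$ for all
$f\in C(X\times\T)$ exist if and only if $k\le l$. For $k\le l$ they are
given by Proposition \ref{oneside}, with a constant $KL$-class.
Conversely, suppose that they exist, and let $\Phi_n$ induce
$\lambda_n$. Fix distinct ergodic measures $\nu'_1,\nu'_2$ for $T_l$,
and put $\nu_{i,n}=\lambda_n^{-1}\nu'_i$. Then
$\chi_{n*}\nu_{i,n}\to\nu'_i$, and Lemma \ref{necessary} gives
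$(1\,2)^k\preceq(1\,2)^l$. So $k\le l$.

Thus no two of the $T_k$ are $C^*$-strongly approximately conjugate,
even if the maps on traces may vary. Rigidity cannot be omitted from
\cite[Theorem 7.9]{LM2} or from the theorem of \cite{LLW}, even when the
crossed products are assumed isomorphic. Finally, the one-sided relation
of \cite[Definition 7.4]{LM2} is not symmetric.
\end{exm}

\end{document}
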